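\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\orb}{\operatorname{Orb}}
\newcommand{\supp}{\operatorname{Supp}}

\begin{document}
\title{An explicit robustly transitive diffeomorphism of Kan's type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng, Gan and Shi found skew products on $\TT^3$ that have intermingled basins and are $C^1$-robustly transitive without being topologically mixing. They also showed that a perturbation either keeps two intermingled basins, or has one physical measure and is robustly mixing. We give a short proof of the whole theorem, with an example defined by a single formula. The proof needs no blender-horseshoe, no center foliation, no study of invariant tori of the perturbations, and no entropy theory.
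\end{abstract}

\section{Introduction}

Let $g$ be a diffeomorphism of a compact manifold. The \emph{basin} $B(\mu)$ of an invariant probability measure $\mu$ consists of the points $X$ such that $\frac1n\sum_{i<n}\delta_{g^i(X)}\to\mu$ weakly, and $\mu$ is \emph{physical} if $B(\mu)$ has positive volume. Two basins are \emph{intermingled} if each has positive volume in every nonempty open set.

Kan \cite{K} discovered intermingled basins for skew products with interval fibers. Gluing two copies gives examples on $\TT^3$, where the phenomenon is no longer robust \cite{UV}. Cheng, Gan and Shi \cite{CGS} inserted a blender \cite{BD} into such an example and let the map exchange the two copies. The result is robustly transitive but not mixing, which answers a question in \cite{AC}. Transitivity of Kan-type maps was later obtained without blenders in \cite{GS,X,LSX,LX}. Those papers treat boundary-preserving maps of class at least $C^2$, so they do not cover $C^1$ perturbations on $\TT^3$.

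We use the definitions of \cite{CGS}. Write $\mathbb S^1=\mathbb R/2\mathbb Z$ and $\TT^3=\TT^2\times\mathbb S^1$. Let $A$ be a hyperbolic automorphism of $\TT^2$, and let $\diff^{1+}(\TT^3)$ be the set of diffeomorphisms with H\"older derivative.

\begin{definition}
A skew product $K(x,\theta)=(Ax,\phi_x(\theta))$ in $\diff^{1+}(\TT^3)$ is a \emph{Kan's example}, written $K\in\mathscr K^{1+}(\TT^3)$, if:
\begin{itemize}
\item[(K1)] every $\phi_x$ fixes $0$ and $1$;
\item[(K2)] $A$ has fixed points $r,s$ such that $\phi_r,\phi_s$ are Morse--Smale and fix only $0$ and $1$, with sink $0$ and source $1$ for $\phi_r$, and sink $1$ and source $0$ for $\phi_s$;
\item[(K3)] $\|A^{-1}\|^{-1}<|\phi_x'(\theta)|<\|A\|$ everywhere;
\item[(K4)] $\int_{\TT^2}\log|\phi_x'(i)|\,dx<0$ for $i=0,1$.
\end{itemize}
A partially hyperbolic $g\in\diff^{1+}(\TT^3)$ is \emph{Kan-like}, written $g\in\mathscr K_l^{1+}(\TT^3)$, if it has two hyperbolic physical measures with intermingled basins.
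\end{definition}

\begin{remark}
The construction in \cite{CGS} assumes that $A$ has four fixed points. We treat every $A$. If $A$ has only one fixed point, no map can satisfy (K2) as written. In that case, and only then, we let $s$ be periodic and read $\phi_s$ as the return map, as in \cite{LSX}.
\end{remark}

\begin{theorem}[Cheng--Gan--Shi]\label{main}
There is a $C^\infty$ arc $\{K_t\}_{t\in[0,1]}$ of $C^\infty$ diffeomorphisms of $\TT^3$, with $K_0=A\times(-\id_{\mathbb S^1})$, such that the following holds for every $t>0$.
\begin{enumerate}
\item $K_t\in\mathscr K^{1+}(\TT^3)$. It has two physical measures with intermingled basins, it is $C^1$-robustly transitive, and it is not topologically mixing.
\item $K_t$ has a $C^1$-neighborhood $\mathcal U_t$ such that every $g\in\mathcal U_t\cap\diff^{1+}(\TT^3)$
\begin{itemize}
\item either has exactly two physical measures, with intermingled basins, and belongs to $\mathscr K_l^{1+}(\TT^3)$,
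\item or has exactly one physical measure and is $C^1$-robustly topologically mixing.
\end{itemize}
\end{enumerate}
\end{theorem}

Our example is
\begin{equation}\label{Kt}
K_t(x,\theta)=\Big(Ax,\ -\theta-t\sin(\pi\theta)\big(a(x)-\tfrac12\cos(\pi\theta)\big)\Big),
\end{equation}
where $t$ is small and $a$ is a function of mean zero with $a(r)=-1$ and $a(s)=1$. It expands the center direction in a slab around $\theta=\pm\frac12$. Condition (K2) pushes orbits one way near the fiber of $r$ and the other way near the fiber of $s$. An orbit that switches between these fibers can therefore stay in the slab forever, and such orbits give transitivity (Proposition~\ref{transitive}). The dichotomy is decided by the unstable curves of the two sinks in (K2). Each curve accounts for one physical measure (Proposition~\ref{measures}). If the two measures coincide, one of the curves must enter the slab, and this forces mixing (Proposition~\ref{mixing}).

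Several ideas are borrowed. Reversing the fibers is the idea of \cite{CGS}, and \eqref{Kt} is a variant of Kan's formula. Selecting a point of an unstable segment whose orbit expands the center goes back to Ma\~n\'e \cite{M} and to property SH of Pujals and Sambarino \cite{PuSa}. These points do the work of the blender in \cite{CGS}. Lemma~\ref{basins} is Kan's argument (see \cite[\S11.1]{BDV} and \cite{CGS}), organized around saddles as in \cite{DVY}. Lemma~\ref{negative} can be deduced from Yang's theorem \cite{Y}, which is used in \cite{CGS} and rests on the semicontinuity of unstable entropy. We prove it directly, by a moment estimate of the kind used by Dolgopyat \cite{D}.

\medskip
\noindent\emph{Outline of the paper}: Section~\ref{pre} collects the classical facts that we quote, together with an intersection lemma. Section~\ref{construction} checks that \eqref{Kt} is a Kan's example. Section~\ref{proofs} lists four open properties of the example and proves the theorem.

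\section{Preliminaries}\label{pre}

\subsection{Partial hyperbolicity near $K_0$}

Let $\lambda>1$ be the spectral radius of $A$, and fix $\rho\in(\lambda^{-1},1)$. Let $e^s,e^u$ be unit stable and unstable eigenvectors of $A$, and let $e^c=\partial/\partial\theta$. The following facts are standard \cite{BP,HPS}.

Every $g$ that is $C^1$-close to $K_0$ has a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$. For $*=s,c,u$, let $e_g^*$ be the continuous vector field spanning $E^*$ whose $e^*$-coordinate is $1$. It depends continuously on $g$ and equals $e^*$ for $g=K_0$. A \emph{$*$-segment} is a compact piece of an integral curve of $e^*_g$, and we measure length $|\cdot|$ on it by the time parameter. The map $g$ contracts $s$-segments, and $g^{-1}$ contracts $u$-segments, by a factor at most $\rho$.

The fields $e^s_g,e^u_g$ are uniquely integrable. So they generate continuous flows $\Phi^s,\Phi^u$, which depend continuously on $g$, and whose orbits are the strong leaves $W^{ss},W^{uu}$. For a point or a set $E$, put $W^{uu}_\ell(E)=\Phi^u_{[-\ell,\ell]}(E)$ and $W^{ss}_\ell(E)=\Phi^s_{[-\ell,\ell]}(E)$.

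By Peano's theorem, every point lies on a complete integral curve of $e_g^c$, along which $\theta$ moves at unit speed. We do not need this curve to be unique. Define $J_n>0$ by $Dg^n(e_g^c)=\pm J_n\,e_g^c\circ g^n$.

Finally, normally hyperbolic circles persist \cite[Theorem 4.1]{HPS}. If a circle tangent to $E^c$ is invariant under $g^m$, then every $g'$ that is $C^1$-close to $g$ has a $C^1$-close circle invariant under $(g')^m$. By domination, it is again tangent to the center bundle.

\begin{lemma}\label{meet}
Given $\delta\in(0,1)$, there is $L\ge1$ such that the following holds for every $g$ sufficiently $C^1$-close to $K_0$. If $I$ is a $c$-segment of length $2\delta$, and $Y$ has the same $\theta$-coordinate as the midpoint of $I$, then
\[
W^{uu}_\delta(I)\cap W^{ss}_L(Y)\ne\varnothing
\qquad\text{and}\qquad
W^{ss}_\delta(I)\cap W^{uu}_L(Y)\ne\varnothing .
\]
\end{lemma}

\begin{proof}
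By symmetry we treat only the first intersection. Lines of direction $e^s$ are dense in $\TT^2$. So, for $L$ large, every element of $\TT^2$ has the form $\beta_0e^u+\tau_0e^s$ with $|\beta_0|<\delta/2$ and $|\tau_0|<L/2$. Parametrize $I$ by $[-\delta,\delta]$, and choose lifts to $\mathbb R^3$ such that $Y-I(0)=w_0:=(0,\beta_0,\tau_0)$ in the basis $(e^c,e^u,e^s)$. On the box $Q=[-\delta,\delta]^2\times[-L,L]$ define
\[
F(\alpha,\beta,\tau)=\Phi^s_\tau\Phi^u_\beta(I(\alpha))-I(0).
\]
If the fields $e_g^*$ are close enough to $e^*$, each coordinate of $F(w)-w$ is smaller than $\delta/2$ in absolute value. Then $w\mapsto w_0+w-F(w)$ maps $Q$ into itself. Brouwer's theorem gives $w$ with $F(w)=w_0$, as required.
\end{proof}

\subsection{Gibbs $u$-states}

Suppose in addition that $g\in\diff^{1+}(\TT^3)$. An invariant probability measure $\mu$ is a \emph{Gibbs $u$-state} if its conditional measures on strong unstable leaves are absolutely continuous. Its \emph{center exponent} is $\int\log J_1\,d\mu$. We quote three classical facts.

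\begin{itemize}
\item[(G1)] Every nonempty compact invariant union of strong unstable leaves carries an ergodic Gibbs $u$-state (\cite{PS}, \cite[\S11.2]{BDV}).
\item[(G2)] A Borel set has zero volume if and only if it has zero length in $W^{uu}(X)$ for Lebesgue almost every $X$. The maps $g^{-n}$, $n\ge0$, have uniformly bounded distortion on the segments $W^{uu}_1(X)$ (\cite{BP,PS}).
\item[(G3)] Let $\mu$ be an ergodic Gibbs $u$-state with negative center exponent. Then there is an open set $O$ meeting $\supp(\mu)$ such that $\inf_{Z\in O}|W^{uu}_1(Z)\cap B(\mu)|>0$.
\end{itemize}

Fact (G3) is the absolute continuity of Pesin stable manifolds \cite{Pe,PuSh}, as used in \cite{BV}. Indeed, some short $u$-segment in $\supp(\mu)$ contains a subset of $B(\mu)$ of positive length lying in one Pesin block. Its points have two-dimensional local stable manifolds of uniform size, which lie in $B(\mu)$. The holonomy along them to nearby $u$-segments has Jacobian uniformly bounded away from zero.

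\section{Construction of the example}\label{construction}

Let $r=0\in\TT^2$. The number $|\det(A^m-\id)|$ of fixed points of $A^m$ tends to infinity. So there is a least \emph{odd} $m\ge1$ such that $A^m$ fixes a point $s\ne r$. Note that $m=1$ if $A$ has at least two fixed points. Choose a smooth function $a:\TT^2\to[-1,1]$ with
\[
\int_{\TT^2}a\,dx=0,\qquad a(r)=-1,\qquad a=1\ \text{ on }\orb(s),
\]
and define $K_t$ by \eqref{Kt}. For instance, if $A=\left(\begin{smallmatrix}3&1\\2&1\end{smallmatrix}\right)$, one can take $s=(\frac12,0)$ and $a(x)=-\cos2\pi x_1$. We work with small $t$; a linear change of parameter then gives the interval $[0,1]$.

For $\theta\in[-1,1]$ define the \emph{height} $h(x,\theta)=|\theta|-\frac12$, and define the \emph{slab} $\Sigma=\{|h|\le\frac1{10}\}$. The slab has two components, one around $\theta=\frac12$ and one around $\theta=-\frac12$.

\begin{proposition}\label{kan}
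For small $t>0$, the map $K_t$ belongs to $\mathscr K^{1+}(\TT^3)$, is not topologically mixing, and satisfies $J_1>1$ on $\Sigma$.
\end{proposition}

\begin{proof}
The fiber maps are odd diffeomorphisms, $C^1$-close to $-\id$, that fix $0$ and $1$. This gives (K1) and (K3). It also shows that $K_t$ exchanges $\TT^2\times(0,1)$ and $\TT^2\times(-1,0)$, so $K_t$ is not mixing. From \eqref{Kt} we get
\begin{align}
h\circ K_t&=h+t\cos(\pi h)\big(a(x)+\tfrac12\sin(\pi h)\big),\label{drift}\\
J_1=|\phi_x'|&=1+\pi t\big(\tfrac12\cos(2\pi h)-a(x)\sin(\pi h)\big).\label{derivative}
\end{align}
Since $\frac12\cos\frac\pi5>\sin\frac\pi{10}$, we have $J_1>1$ on $\Sigma$.

On the tori $\{h=\mp\frac12\}$ we have $J_1=1+\pi t(\pm a-\frac12)$. Since $\log J_1\le J_1-1$, both integrals in (K4) are at most $-\pi t/2$. Off these tori, \eqref{drift} shows that the height strictly decreases over $r$ and strictly increases over $\orb(s)$. In these fibers $J_1=1-\frac32\pi t$ at the attracting end and $J_1=1+\frac12\pi t$ at the repelling end. This proves (K2).
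\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofs}

Fix $0<\delta<1/200$ such that $a<-\frac12$ on the closed $\delta$-neighborhood of $r$, and $a>\frac12$ on that of $\orb(s)$. Take $L$ from Lemma~\ref{meet} and put $L'=L/(1-\rho)$. For each small $t>0$, there is an open $C^1$-neighborhood $\mathcal U_t$ of $K_t$ in which every $g$ satisfies Lemma~\ref{meet} and the following properties.

\begin{itemize}
\item[(P1)] The coordinate $\theta$ varies by less than $\delta$ along each $W^{uu}_{2L'}(X)$ and each $W^{ss}_{2L'}(X)$, and $\theta\circ g^{\pm1}$ differs from $-\theta$ by less than $\delta$. In particular $|h\circ g^{\pm1}-h|<\delta$, and an orbit alternates between the components of $\Sigma$ as long as it stays in $\Sigma$.
\item[(P2)] $\nu:=\min_\Sigma J_1>1$.
\item[(P3)] There are $g^m$-invariant circles $C_r,C_s$, tangent to $E^c$ and $C^1$-close to the fibers of $r,s$. The map $g^m$ has a sink $R$ and a source $R'$ in $C_r$, and a sink $S$ and a source $S'$ in $C_s$. All other orbits in these circles go from the source to the sink. We have $h<-\frac14$ on the $g$-orbits of $R,S'$ and $h>\frac14$ on those of $S,R'$. These four points depend continuously on $g$.
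\item[(P4)] At points of $\Sigma$, the map $g$ strictly raises the height on $W^{ss}_\delta(\orb(C_s))$ and strictly lowers it on $W^{ss}_\delta(\orb(C_r))$. Likewise, $g^{-1}$ strictly raises it on $W^{uu}_\delta(\orb(C_r))$ and strictly lowers it on $W^{uu}_\delta(\orb(C_s))$.
\end{itemize}

Indeed, (P1) holds for all $g$ near $K_0$. For $K_t$, properties (P2) and (P3) were checked in Proposition~\ref{kan}. Property (P4) follows from \eqref{drift}, since the sets involved, and the relevant images or preimages, lie over the closed $\delta$-neighborhoods of $r$ and $\orb(s)$. These three properties pass to nearby $g$ by compactness and the persistence of the circles.

Note that (P1), (P3) and (P4) are unchanged when $g$ is replaced by $g^{-1}$ and $C_r,C_s$ are exchanged.

\subsection{Robust transitivity}

Let $g\in\mathcal U_t$. For $P\in\{R,S\}$, write $W^s(P)=\{X:g^{mn}(X)\to P\text{ as }n\to\infty\}$.

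\begin{lemma}\label{dense}
Both $W^s(R)$ and $W^s(S)$ are dense in $\TT^3$. Every $u$-segment has an interior point in $W^s(R)\cup W^s(S)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a $u$-segment. For large $n$, the interior of $g^{mn}(\gamma)$ contains some $W^{uu}_L(Y)$. By Lemma~\ref{meet}, it meets $W^{ss}(I)$, where $I\subset C_r$ is the arc of length $2\delta$ centered at the level of $Y$. As $\gamma$ is arbitrary, the $g^m$-invariant set $W^{ss}(C_r)$ is dense. By continuity of $\Phi^s$, so is $W^{ss}(C_r\setminus\{R'\})$, which is contained in $W^s(R)$.

If $h(Y)\le0$, then $R'\notin I$, so the interior of $\gamma$ meets $W^s(R)$. The same argument with $C_s$ shows that $W^s(S)$ is dense, and that it meets the interior of $\gamma$ if $h(Y)\ge0$.
\end{proof}

The next lemma is the main step. We rise along the fibers of $\orb(s)$ until we are above the middle of the slab, descend along the fiber of $r$ until we are below it, and repeat.

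\begin{lemma}\label{zigzag}
If $|h(X)|<2\delta$, then $W^{uu}_{2L'}(X)$ contains a point whose forward orbit stays in $\{|h|<4\delta\}$.
\end{lemma}

\begin{proof}
Let $\Omega=\Omega_s\cup\Omega_r$, where
\[
\Omega_s=W^{ss}_\delta(\orb(C_s))\cap\{-3\delta<h<\delta\},\qquad
\Omega_r=W^{ss}_\delta(\orb(C_r))\cap\{-\delta<h<3\delta\}.
\]
If $|h(Z)|<2\delta$, then $W^{uu}_L(Z)$ meets $\Omega$. Indeed, by Lemma~\ref{meet} and (P1), it meets $\Omega_s$ when $h(Z)\le0$ and $\Omega_r$ when $h(Z)\ge0$.

If $Z\in\Omega_s$, then $g(Z)\in W^{ss}_\delta(\orb(C_s))$, and $h(Z)<h(g(Z))<2\delta$ by (P4) and (P1). So either $g(Z)\in\Omega_s$ or $|h(g(Z))|<2\delta$. In both cases $W^{uu}_L(g(Z))$ meets $\Omega$. The same holds for $Z\in\Omega_r$.

We can therefore choose points $X_n\in\Omega$ with $X_0\in W^{uu}_L(X)$ and $X_{n+1}\in W^{uu}_L(g(X_n))$. Since $\rho(L+L')\le L'$, the segments $g^{-n}(W^{uu}_{L'}(X_n))$ are nested. Their common point lies in $W^{uu}_{2L'}(X)$, and by (P1) all its forward iterates satisfy $|h|<4\delta$.
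\end{proof}

Call $X$ \emph{forward trapped} if $|h(g^n(X))|<4\delta$ for all large $n$. By (P1), the points $g^{2n}(X)$ then eventually stay in one component of $\Sigma$, which we call the \emph{phase} of $X$. \emph{Backward trapped} points and their phases are defined in the same way with $g^{-1}$.

\begin{lemma}\label{trapped}
The forward trapped points are dense, and so are the backward trapped points.
\end{lemma}

\begin{proof}
Let $U$ be open, and let $U'$ be a ball with closure in $U$. By Lemma~\ref{dense}, for all large $n$ the function $h$ takes both signs on the connected set $g^{mn}(U')$. So it vanishes at some $X\in g^{mn}(U')$. If $n$ is large enough, then $g^{-mn}(W^{uu}_{2L'}(X))\subset U$, and Lemma~\ref{zigzag} gives a forward trapped point in $U$. We have not used (P2) so far, so the same reasoning applies to $g^{-1}$.
\end{proof}

\begin{lemma}\label{connect}
Let $U,V$ be open sets, let $X\in U$ be forward trapped, and let $Y\in V$ be backward trapped. Then $g^N(U)\cap V\ne\varnothing$ for all large even $N$ if $X$ and $Y$ have the same phase, and for all large odd $N$ otherwise.
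\end{lemma}

\begin{proof}
Replace $(U,X)$ by an even forward iterate and $(V,Y)$ by an even backward iterate. We may then assume that $|h|<4\delta$ on the forward orbit of $X$ and on the backward orbit of $Y$. Write $N=n+k$ with $n=\lfloor N/2\rfloor$. If $N$ has the stated parity, then $g^n(X)$ and $g^{-k}(Y)$ lie in the same component of $\Sigma$. So their $\theta$-coordinates differ by less than $8\delta$.

Follow an integral curve of $e^c_g$ from $g^n(X)$ to the level of $g^{-k}(Y)$, and apply Lemma~\ref{meet} to the piece of this curve centered there. We obtain a $c$-segment $c$ from $g^n(X)$ to a point $Z'$, with $|c|<9\delta$, and a point
\[
Z\in W^{uu}_\delta(Z')\cap W^{ss}_L(g^{-k}(Y)).
\]
Suppose that $0\le j<n$ and $|g^{-j}(c)|<9\delta$. As $g^{-j}(c)$ contains $g^{n-j}(X)$, we have $|h|<13\delta$ on it. Hence $g^{-j-1}(c)\subset\Sigma$ by (P1), and $|g^{-j-1}(c)|\le\nu^{-1}|g^{-j}(c)|$ by (P2). By induction, $|g^{-n}(c)|<9\delta\nu^{-n}$.

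Thus $X$ is joined to $g^{-n}(Z)$ by a $c$-segment and a $u$-segment of total length at most $9\delta\nu^{-n}+\delta\rho^n$. Also $g^k(Z)\in W^{ss}_{\rho^kL}(Y)$. So $g^{-n}(Z)\in U$ and $g^k(Z)\in V$ when $N$ is large.
\end{proof}

Lemmas~\ref{trapped} and~\ref{connect} together prove the following.

\begin{proposition}\label{transitive}
Every $g\in\mathcal U_t$ is transitive.
\end{proposition}

\subsection{Two physical measures have intermingled basins}

We start with an observation valid for every $g\in\mathcal U_t$. Let $P\in\{R,S\}$, let $\gamma$ be a $u$-segment with an interior point $X\in W^s(P)$, and let $Z=\Phi^u_\tau(g^i(P))$ be any point of $W^{uu}(\orb(P))$. Put $Z_n=\Phi^u_\tau(g^{mn+i}(X))$. Then, for every $\ell>0$,
\begin{equation}\label{approach}
Z_n\to Z\qquad\text{and}\qquad g^{mn+i}(\gamma)\supset W^{uu}_\ell(Z_n)\ \text{ for all large }n.
\end{equation}

Now let $g\in\mathcal U_t\cap\diff^{1+}(\TT^3)$. For $P\in\{R,S\}$, use (G1) to choose an ergodic Gibbs $u$-state $\mu_P$ carried by
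\[
\Lambda_P=\overline{W^{uu}(\orb(P))}.
\]
For $g=K_t$ we have $\Lambda_R=\TT^2\times\{0\}$ and $\Lambda_S=\TT^2\times\{1\}$, and we choose the Lebesgue measures of these tori. Their center exponents are negative by (K4).

\begin{lemma}\label{basins}
Suppose that $\mu_R$ and $\mu_S$ have negative center exponents. Then each of their basins has positive volume in every nonempty open set, and $B=B(\mu_R)\cup B(\mu_S)$ has full length in every strong unstable leaf.
\end{lemma}

\begin{proof}
Let $\gamma$ be a $u$-segment with an interior point in $W^s(P)$. The open set $O$ given by (G3) for $\mu_P$ meets $\Lambda_P$, so it meets $W^{uu}(\orb(P))$. By \eqref{approach}, some iterate $g^k(\gamma)$ contains $W^{uu}_2(Z)$ with $Z\in O$. For every $u$-segment $\gamma'$ close to $\gamma$, the iterate $g^k(\gamma')$ then contains $W^{uu}_1(Z')$ with $Z'\in O$. Since basins are invariant,
\begin{equation}\label{lower}
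|\gamma'\cap B(\mu_P)|\ \text{ is bounded away from zero for $\gamma'$ close to $\gamma$.}
\end{equation}
By Lemma~\ref{dense}, every nonempty open set contains such a segment $\gamma$ for $P=R$, and one for $P=S$. The first assertion now follows from (G2).

By Lemma~\ref{dense} again, \eqref{lower} applies to every $u$-segment for at least one $P$. Compactness gives $\inf_X|W^{uu}_1(X)\cap B|>0$. By bounded distortion, $B$ fills a definite proportion of each segment $g^{-n}(W^{uu}_1(g^n(X)))$. These segments shrink to $X$. So the complement of $B$ has no density point in any leaf.
\end{proof}

\begin{lemma}\label{negative}
If $\mathcal U_t$ is small enough, then for every $g\in\mathcal U_t\cap\diff^{1+}(\TT^3)$, all Gibbs $u$-states of $g$ have negative center exponent.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the compact family of $u$-segments with length in $[1,2]$. Write $\omega_\gamma$ for the normalized length measure on a $u$-segment $\gamma$.

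First take $g=K_t$. This map multiplies $u$-length by exactly $\lambda$, and $\log J_1$ is smooth. So there is $C$ such that $\log J_n$ varies by less than $C$ on $g^{-n}(\gamma)$, for all $n\ge1$ and $\gamma\in\mathcal G$. We claim that for some $N\geq 1$,
\begin{equation}\label{mean}
\int\log J_N\,d\omega_\gamma<-C-3\qquad\text{for all }\gamma\in\mathcal G.
\end{equation}
If not, choose for each $n$ a segment $\gamma_n\in\mathcal G$ violating \eqref{mean} with $N=n$. Let $\mu$ be an accumulation point of $\frac1n\sum_{i<n}g^i_*\omega_{\gamma_n}$. It is $g$-invariant, and $\int\log J_1\,d\mu\ge0$. It is also $\Phi^u$-invariant, because $g^i_*\omega_{\gamma_n}$ is uniformly distributed on a $\Phi^u$-orbit segment of length at least $\lambda^i$. Lemma~\ref{basins} applies to $K_t$, so Fubini's theorem gives $\mu(B)=1$. But then $\int\log J_1\,d\mu=\int\lim\frac1n\log J_n\,d\mu<0$. This contradiction proves the claim.

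Since $J_N^\sigma=1+\sigma\log J_N+O(\sigma^2)$, we can fix a small $\sigma>0$ such that, for all $\gamma\in\mathcal G$:
\begin{itemize}
\item[(i)] $\int J_N^\sigma\,d\omega_\gamma<e^{-\sigma(C+2)}$;
\item[(ii)] $\log J_N$ varies by less than $C$ on $g^{-N}(\gamma)$;
\item[(iii)] the derivative of $g^N$ along $g^{-N}(\gamma)$ varies by a factor less than $e^\sigma$.
\end{itemize}
With $N$ and $\sigma$ fixed, these conditions are $C^1$-open. Shrink $\mathcal U_t$ so that they hold for all $g\in\mathcal U_t$.

For such $g$, put $M_k=\sup_{\gamma\in\mathcal G}\int J_{kN}^\sigma\,d\omega_\gamma$. Cut $\gamma\in\mathcal G$ into pieces $\eta$ with $g^N(\eta)\in\mathcal G$. Since $J_{(k+1)N}=J_N\cdot(J_{kN}\circ g^N)$, conditions (iii) and (ii) give
\[
\int J_{(k+1)N}^\sigma\,d\omega_\eta
\le e^\sigma M_k\max_\eta J_N^\sigma
\le e^{\sigma(C+1)}M_k\int J_N^\sigma\,d\omega_\eta .
\]
Summing with weights $|\eta|/|\gamma|$ and using (i), we get $M_{k+1}\le e^{-\sigma}M_k$. Therefore $\sum_ke^{\sigma k/2}J_{kN}^\sigma$ is integrable on every $\gamma\in\mathcal G$. It follows that $\limsup_k\frac1k\log J_{kN}\le-\frac12$ almost everywhere on every strong unstable leaf, hence almost everywhere for every Gibbs $u$-state. Birkhoff's theorem completes the proof.
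\end{proof}

From now on, $\mathcal U_t$ is as in Lemma~\ref{negative}. Then Lemma~\ref{basins} applies to every $g\in\mathcal U_t\cap\diff^{1+}(\TT^3)$, and $B$ has full volume by (G2). Since distinct measures have disjoint basins, we obtain the following.

\begin{proposition}\label{measures}
The physical measures of $g\in\mathcal U_t\cap\diff^{1+}(\TT^3)$ are exactly $\mu_R$ and $\mu_S$, and they are hyperbolic. If $\mu_R\ne\mu_S$, then their basins are intermingled and $g\in\mathscr K_l^{1+}(\TT^3)$. This is the case for $g=K_t$.
\end{proposition}

\subsection{A unique physical measure forces mixing}

\begin{proposition}\label{mixing}
Let $g\in\mathcal U_t$ and $P\in\{R,S\}$. If $W^{uu}(\orb(P))$ contains a point $Z$ with $|h(Z)|<2\delta$, then $g$ is $C^1$-robustly topologically mixing.
\end{proposition}

\begin{proof}
The hypothesis is $C^1$-open, because $P$ and $\Phi^u$ depend continuously on $g$. So it suffices to prove that $g$ is mixing.

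Let $U,V$ be nonempty open sets. By Lemma~\ref{dense}, $U$ contains a $u$-segment with an interior point in $W^s(P)$. Apply \eqref{approach} with $\ell=2L'$, and then Lemma~\ref{zigzag} at $Z_n$. For every large $n$, we get a point of $g^{mn+i}(U)$ whose forward orbit stays in $\{|h|<4\delta\}$. By (P1), it lies in the component of $\Sigma$ containing $Z$.

The preimage of this point in $U$ is forward trapped. Its phase is the component of $Z$ if $mn+i$ is even, and the other component if $mn+i$ is odd. Since $m$ is odd, $U$ contains forward trapped points of both phases. By Lemma~\ref{trapped}, $V$ contains a backward trapped point. Lemma~\ref{connect} now gives $g^N(U)\cap V\ne\varnothing$ for all large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Item 1 follows from Propositions~\ref{kan}, \ref{transitive} and~\ref{measures}.

For item 2, let $g\in\mathcal U_t\cap\diff^{1+}(\TT^3)$. If $\mu_R\ne\mu_S$, Proposition~\ref{measures} gives the first alternative. If $\mu_R=\mu_S$, then $g$ has exactly one physical measure, and $\Lambda_R\cap\Lambda_S\ne\varnothing$. Suppose that the strong unstable leaves through $\orb(R)$ and $\orb(S)$ all avoided $\{|h|<2\delta\}$. Leaves are connected, so (P3) would give $\Lambda_R\subset\{h\le-2\delta\}$ and $\Lambda_S\subset\{h\ge2\delta\}$, which is impossible. Hence Proposition~\ref{mixing} applies, and $g$ is robustly topologically mixing.
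\end{proof}

\end{document}
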